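\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\q}{\mathbf q}
\newcommand{\p}{\mathbf p}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Nonlinear stability of ABC magnetic fields in a periodic box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Arnold--Beltrami--Childress (ABC) fields minimize the magnetic energy on the flat three-torus at given helicity. The set of all minimizers is therefore stable in ideal magnetohydrodynamics, but energy and helicity do not prevent the three amplitudes from drifting. In this paper, we rule out such a drift for every integrable ABC field and for an open set of nearly integrable ones. These fields are stable in $L^2$, up to translations, under smooth three-dimensional perturbations of zero mean. The proof combines a compactness argument with invariants carried by KAM tori, which we show to survive passage to an $L^2$ limit. The case of three comparable amplitudes remains open.
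\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{MHD equations in a periodic box}
Let $\T=\R/2\pi\mathbb Z$, and give $\T^3$ the coordinates $\mathbf x=(x,y,z)$ and the normalized Lebesgue measure. Consider the incompressible non-resistive MHD equations
\begin{equation}\label{mhd}
\begin{cases}
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla\Pi=B\cdot\nabla B+\nu\Delta\mathbf u,\\
\partial_tB=\curl(\mathbf u\times B),\\
\nabla\cdot\mathbf u=\nabla\cdot B=0,
\end{cases}
\end{equation}
where $\mathbf u$ is the velocity, $B$ is the magnetic field and $\nu\ge0$. The ideal case $\nu=0$ is our main concern.

We write $\|\cdot\|$ and $\dist$ for the norm and the distance of $L^2(\T^3)$. Let $\mathcal X$ be the space of smooth divergence-free fields of zero mean. Each $B\in\mathcal X$ has a unique potential $A_B\in\mathcal X$ with $\curl A_B=B$. Let $\mathcal D$ be the group of smooth volume-preserving diffeomorphisms homotopic to the identity, acting by $X_*B=(DX\,B)\circ X^{-1}$. Smooth solutions with $B(0)\in\mathcal X$ have the following classical properties.
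\begin{itemize}
\item[(C1)] The energy $\|\mathbf u\|^2+\|B\|^2$ does not increase.
\item[(C2)] The field is frozen in: $B(t)=(X_t)_*B(0)$, where $X_t\in\mathcal D$ is the flow of $\mathbf u$.
\item[(C3)] The helicity $\mathcal H(B):=\int A_B\cdot B\,d\mathbf x$ is conserved.
\end{itemize}

For $\q=(a,b,c)\in\R^3$, the \emph{ABC field} \cite{A1,Do} is
\[
V_\q=(a\sin z+c\cos y,\ b\sin x+a\cos z,\ c\sin y+b\cos x).
\]
Since $\curl V_\q=V_\q$, the pair $(0,V_\q)$ is an equilibrium of \eqref{mhd}. Up to translations and rotations we may assume $a\ge b\ge c\ge0$. If $c=0$, the second component is a first integral and the field is called \emph{integrable}. The case $a=b>0=c$ is the \emph{Roberts field}. For small $c\ne0$, separatrices split and chaotic field lines appear \cite{Do,Zh}. We denote by $\mathcal O_V$ the set of translates of a field $V$.

\subsection{Woltjer's principle and its limitation}
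By the principle of Woltjer \cite{Wo} and Arnold \cite{A2}, the minimizers of $\|B\|$ at given positive helicity lie in the first eigenspace $\mathbb E_1$ of curl. Together with (C1) and (C3), this makes the \emph{set} of minimizers stable. Abe \cite{Abe} proved a statement of this kind in bounded domains, even for weak ideal limits. The linear stability of periodic force-free fields was studied by Moffatt \cite{Mof}. East, Zrake, Yuan and Blandford \cite{EZYB} later found ideal instabilities at shorter wavelengths, and none in the ground state $\mathbb E_1$.

On $\T^3$, however, the minimizers form a five-dimensional sphere, made of the translates of all $V_\q$ with a given $|\q|$. Translations account for at most three dimensions. The other two change the ratios $a:b:c$, and with them the structure of the field lines. This leaves the following question.

\begin{quote}
\emph{Is an individual ABC field nonlinearly stable up to translations, or can a small perturbation make its amplitudes drift?}
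\end{quote}

\noindent To our knowledge, this has been open for three-dimensional perturbations, even for the Roberts field.

The two-dimensional Euler equation has a similar degeneracy. There it is removed by the Casimirs $\int F(\omega)$ of the vorticity; see Wirosoetisno and Shepherd \cite{WS}, Wang and Zuo \cite{WZ}, and Wang \cite{W}. In three dimensions, the regular integral invariants of a frozen-in field are functions of the helicity \cite{EPT}. Khesin, Kuksin and Peralta-Salas \cite{KKP} built other invariants from KAM tori, and used them to separate $C^k$ neighborhoods under the Euler flow. Their argument needs both the initial and the later field to be $C^k$-close to a model. In our problem the later field is controlled only in $L^2$.

\subsection{Main results}
Throughout, $k$ is the absolute integer in Theorem \ref{moser} below.

\begin{definition}\label{defstab}
An ABC field $V$ is \emph{orbitally stable} if for every $\varepsilon>0$ there is $\delta>0$ with the following property. For every $\nu\ge0$, every smooth solution of \eqref{mhd} on an interval $[0,t_*)$ with
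\[
B(0)\in\mathcal X,\qquad \|\mathbf u(0)\|+\|B(0)-V\|_{C^k}<\delta
\]
satisfies $\|\mathbf u(t)\|+\dist(B(t),\mathcal O_V)<\varepsilon$ for all $t\in[0,t_*)$.
\end{definition}

\begin{theorem}\label{thm1}
The Roberts field $V_{(a,a,0)}$, $a>0$, is orbitally stable.
\end{theorem}

\begin{theorem}\label{thm2}
For every $\theta\in(0,1)$ there is $c_0>0$ such that $V_{(a,b,c)}$ is orbitally stable whenever
\[
a>0,\qquad 0\le b\le\theta a,\qquad 0\le c\le c_0a .
\]
\end{theorem}

\begin{remark}
The theorems do not cover three comparable amplitudes, such as $a=b=c$. Nor do they cover all the fields with $c\neq0$ near the Roberts field. We do not know whether these are stable.
\end{remark}

\begin{remark}
We make no claim about global regularity for \eqref{mhd}, and $\delta$ does not depend on $t_*$. The proofs use only the properties listed in Definition \ref{adm}. They therefore apply also to isomagnetic data $B(0)=X_*V$ that are close to $V$ merely in $L^2$. They apply as well to the versions of Moffatt's relaxation equations for which global smooth solutions are known \cite{BFV}.
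\end{remark}

\begin{remark}
The zero-mean condition cannot be dropped. For $V=V_{(1,0,0)}$, the pair
\[
\mathbf u=\sin(\delta t)\,\partial_zV,\qquad B=\delta\mathbf e_3+\cos(\delta t)\,V
\]
solves \eqref{mhd} with $\nu=0$, and transfers all the energy of $V$ to the fluid.
\end{remark}

We record two consequences. The second is a rigidity statement for Arnold's problem of minimizing the energy among frozen-in fields.

\begin{corollary}
Every nonzero integrable ABC field is orbitally stable. If it is not a Roberts field, then so are all ABC fields sufficiently close to it.
\end{corollary}

\begin{corollary}\label{cor2}
Let $V$ be as in Theorem \ref{thm1} or \ref{thm2}. Then $\mathcal O_V$ is isolated in the set of minimizers of $\|B\|$ over the $L^2$ closure of $\{X_*V\mid X\in\mathcal D\}$.
\end{corollary}

\subsection{Outline of the proofs}
We use the compactness scheme of Burton \cite{Bu}, in the form used in \cite{WZ,W} for an isolated orbit of extremizers. It reduces stability to showing that no nearby ABC field $V'\notin\mathcal O_V$ is an $L^2$ limit of frozen-in deformations of small smooth perturbations of $V$.

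Individual tori are invisible in an $L^2$ limit, but the regions between them are not. As in \cite{KKP}, these regions persist under the initial perturbation by KAM theory. We then carry their flux and their helicity to the limit.
\begin{itemize}
\item[(1)] For the Roberts field, this shows that the second components of $V$ and $V'$ are equimeasurable, which determines $V'$.
\item[(2)] For the other fields, it shows that each of two chosen KAM tori of $V$ produces an invariant measure of $V'$ with the same slope, period and action. We prove that the KAM torus of $V'$ with that slope minimizes both the period and the action. This gives four inequalities, which force $V'=V$.
\end{itemize}
Step (2) uses Schwartzman's asymptotic cycles \cite{Sc}, and minimizing measures and coboundary corrections in the spirit of Mather \cite{Mat} and Ma\~n\'e \cite{Man}.

\subsection{Organization of this paper}
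Section \ref{sec2} describes $\mathbb E_1$. Section \ref{sec3} contains the transport and persistence lemmas and the stability criterion. Theorem \ref{thm1} is proved in Section \ref{sec4}, and Theorem \ref{thm2} in Section \ref{sec5}.

\section{Curl eigenvalue problem}\label{sec2}

Let $\mathbb E_1=\{V\in\mathcal X\mid\curl V=V\}$ and $\Sigma=\{\q\in[0,\infty)^3\mid|\q|=1\}$.

\begin{lemma}\label{woltjer}
\begin{itemize}
\item[(i)] $\|V_\q\|=|\q|$, and each element of $\mathbb E_1$ of norm one is a translate of some $V_\q$ with $\q\in\Sigma$. For $\q,\q'\in\Sigma$ we have $\dist(V_{\q'},\mathcal O_{V_\q})=|\q'-\q|$.
\item[(ii)] For every $B\in\mathcal X$,
\begin{equation}\label{gap}
\|B\|^2-\mathcal H(B)\ge(1-2^{-1/2})\dist(B,\mathbb E_1)^2 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By Fourier series, $\mathcal X$ has an orthogonal basis of eigenfields of curl, with eigenvalues $\pm|\mathbf n|$, $\mathbf n\in\mathbb Z^3\setminus\{0\}$. The space $\mathbb E_1$ is the orthogonal sum of three planes, consisting of fields that depend only on $z$, on $x$ and on $y$, respectively. Translation in that variable rotates the plane. This gives (i). If $B_\Lambda$ is the component of $B$ with eigenvalue $\Lambda$, the left side of \eqref{gap} equals $\sum(1-1/\Lambda)\|B_\Lambda\|^2$, which gives (ii).
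\end{proof}

Cyclic permutations of the coordinates permute the amplitudes cyclically. The rigid motion $\mathbf x\mapsto(\frac\pi2-z,\frac\pi2-y,\frac\pi2-x)$ sends $V_{(a,b,c)}$ to $-V_{(b,a,c)}\in\mathcal O_{V_{(b,a,c)}}$. Hence the order of the amplitudes does not affect stability.

\section{Frozen-in fields, invariant tori, and stability criterion}\label{sec3}

\subsection{Some preliminaries}
A \emph{first integral} of $B\in\mathcal X$ is a bounded measurable function $f$ that is invariant under the flow of $B$. It satisfies $\int fB\cdot\nabla\varphi\,d\mathbf x=0$ for all $\varphi\in C^\infty(\T^3)$.

\begin{lemma}\label{transport}
Let $B\in\mathcal X$, $X\in\mathcal D$ and $B'=X_*B$. Then $B'\in\mathcal X$, and there is $\mathbf m\in\R^3$ with the following property. For every first integral $f$ of $B$, the function $f'=f\circ X^{-1}$ is a first integral of $B'$, and
\begin{align}
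\int f'B'\,d\mathbf x&=\int fB\,d\mathbf x,\label{flux}\\
\int f'A_{B'}\cdot B'\,d\mathbf x&=\int fA_B\cdot B\,d\mathbf x+\mathbf m\cdot\int fB\,d\mathbf x.\label{hel}
\end{align}
In particular, $\mathcal H(B')=\mathcal H(B)$.
\end{lemma}

\begin{proof}
The map $X$ conjugates the two flows and preserves volume. Write $X=\mathrm{id}+\xi$ with $\xi$ periodic. Then $\int f'B'=\int f(B+B\cdot\nabla\xi)=\int fB$. Taking $f=1$ shows that $B'\in\mathcal X$.

Regard $A_B$ and $A_{B'}$ as one-forms. Both $A_B$ and $X^*A_{B'}$ are primitives of the flux form of $B$. So $X^*A_{B'}-A_B=d\varphi+\mathbf m\cdot d\mathbf x$ for some periodic $\varphi$ and some $\mathbf m\in\R^3$. Evaluating on $fB$ and integrating gives \eqref{hel}.
\end{proof}

We need Moser's small twist theorem \cite{M1} (see also \cite{Or}). A map of an annulus has the \emph{intersection property} if every essential simple closed curve meets its image.

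\begin{theorem}\label{moser}
There are an integer $k\geq1$ and $\eta>0$ such that the following holds for all $\alpha\in\R$ and $0<|\epsilon|\le1$. Suppose that an embedding of $\T\times[1,2]$ into $\T\times\R$ of the form
\[
(\vartheta,r)\mapsto\big(\vartheta+\alpha+\epsilon r+\epsilon f(\vartheta,r),\ r+\epsilon g(\vartheta,r)\big)
\]
has the intersection property, and that $\|f\|_{C^k}+\|g\|_{C^k}<\eta$. Then it has an invariant curve in $\T\times[1,2]$ that is a graph over $\vartheta$.
\end{theorem}

We call an invariant torus $\mathcal T$ of $V\in\mathcal X$ a \emph{twist torus} if it has a neighborhood with smooth coordinates $(\phi,\vartheta,J)\in\T^2\times(-J_0,J_0)$ in which $\mathcal T=\{J=0\}$, $V\cdot\nabla\phi>0$, and the field lines satisfy
\begin{equation}\label{twist}
\frac{d\vartheta}{d\phi}=\omega+wJ+O(J^2),\qquad\frac{dJ}{d\phi}=O(J^3),
\end{equation}
with constants $\omega\in\R$ and $w\ne0$. The next lemma is a local version of a persistence result in \cite{KKP}.

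\begin{lemma}\label{shell}
Let $\mathcal T$ be a twist torus of $V$, and let $s\ne0$ be sufficiently small. Then every $B\in\mathcal X$ sufficiently close to $V$ in $C^k$ has an invariant torus that lies in the shell $\{1/2<J/s<3\}$ and separates its two boundary components. Consequently, for small $s>0$, every such $B$ has an invariant open set $U$ with
\begin{equation}\label{collar}
\{|J|<s/2\}\subset U\subset\{|J|<3s\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $r=J/s$. By \eqref{twist}, the return map of $V$ to $\{\phi=0\}$ has the form in Theorem \ref{moser}, with $\alpha=2\pi\omega$, $\epsilon=2\pi ws$ and $\|f\|_{C^k}+\|g\|_{C^k}=O(s)$. Fix $s$ so that this norm is less than $\eta/2$. The return map of a sufficiently close $B$ then satisfies the smallness condition.

Suppose that an essential curve $C$, which we may take smooth, were disjoint from its image $C'$. Then $C$ and $C'$ would bound an annulus in $\{\phi=0\}$. The flux of $B$ through it would be nonzero, since $B$ is transversal to the section. This flux equals $\pm(\oint_CA_B-\oint_{C'}A_B)$. But Stokes' theorem, applied to the surface swept out by the field lines from $C$ to $C'$, shows that the difference vanishes. So the intersection property holds.

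The field lines through the invariant curve form the required torus, because $r$ changes arbitrarily little during one passage when $s$ is small and $B$ is close to $V$. For $U$, take the region between the tori obtained for $s$ and $-s$.
\end{proof}

\subsection{A stability criterion}

\begin{definition}\label{adm}
An $L^2$-continuous map $B:[0,t_*)\to\mathcal X$ is \emph{$\delta$-admissible} for $V$ if there is $\tilde B\in\mathcal X$ such that $B(t)\in\{X_*\tilde B\mid X\in\mathcal D\}$ for all $t$, and
\[
\|\tilde B-V\|_{C^k}\le\delta,\qquad\|B(0)-V\|\le\delta,\qquad\sup_t\|B(t)\|\le\|V\|+\delta .
\]
\end{definition}

\begin{definition}
A field $V'$ is \emph{accessible} from $V$ if there are $\tilde B_n\in\mathcal X$ and $X_n\in\mathcal D$ such that
\begin{equation}\label{access}
\tilde B_n\to V\ \text{ in }C^k,\qquad B_n:=(X_n)_*\tilde B_n\to V'\ \text{ in }L^2 .
\end{equation}
\end{definition}

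\begin{theorem}\label{criterion}
Let $\q\in\Sigma$ and $V=V_\q$. Suppose that for some $\varepsilon_0>0$, no $V_{\q'}$ with $\q'\in\Sigma$ and $0<|\q'-\q|\le\varepsilon_0$ is accessible from $V$. Then for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-admissible map satisfies $\dist(B(t),\mathcal O_V)<\varepsilon$ for all $t$. In particular, every positive multiple of $V$ is orbitally stable.
\end{theorem}

\begin{proof}
Suppose that the first assertion fails for some $\varepsilon\le\varepsilon_0$. By continuity in time, there are fields $B_n=(X_n)_*\tilde B_n$ with
\[
\tilde B_n\to V\text{ in }C^k,\qquad\limsup\|B_n\|\le1,\qquad\dist(B_n,\mathcal O_V)=\varepsilon .
\]
By Lemma \ref{transport}, $\mathcal H(B_n)=\mathcal H(\tilde B_n)\to1$. By \eqref{gap}, a subsequence of $B_n$ converges in $L^2$ to an element of $\mathbb E_1$ of norm one. After composing the $X_n$ with a translation, the limit is $V_{\q'}$ with $\q'\in\Sigma$. It is accessible from $V$, and $|\q'-\q|=\varepsilon$ by Lemma \ref{woltjer}(i). This is a contradiction.

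The first assertion is invariant under scaling. By (C1) and (C2), the magnetic field of a solution as in Definition \ref{defstab} is $\delta$-admissible. Finally, (C1), (C3) and \eqref{gap} give
\[
\|\mathbf u(t)\|^2\le\|\mathbf u(0)\|^2+\|B(0)\|^2-\mathcal H(B(0)),
\]
and the right side tends to zero with $\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

\begin{proposition}\label{roberts}
Let $\q=(a,a,0)\in\Sigma$. If $\q'\in\Sigma$ and $V_{\q'}$ is accessible from $V_\q$, then $\q'=\q$.
\end{proposition}

\begin{proof}
Write $\q'=(a',b',c')$, and take sequences as in \eqref{access}. The second components of $V_\q$ and $V_{\q'}$ are
\[
H=a(\sin x+\cos z),\qquad H'=b'\sin x+a'\cos z .
\]
The field lines of $V_\q$ satisfy $\dot x=-\partial_zH$, $\dot z=\partial_xH$ and $\dot y=H$. For $0<|h|<2a$, the set $\{H=h\}$ in the $(x,z)$-torus is one periodic orbit, whose period $\Theta(h)$ is analytic in $h$. Let $\phi$ be the angle variable on these orbits, and put $\vartheta=y$ and $J=H-h$. Then
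\[
\frac{d\vartheta}{d\phi}=\frac{H\Theta(H)}{2\pi},\qquad\frac{dJ}{d\phi}=0 .
\]
The integral $\int\Theta\,dh$ is an area, hence finite. So $h\Theta(h)$ is not constant on $(0,2a)$ or on $(-2a,0)$. By analyticity, $\{H=h\}$ is a twist torus for a dense set of $h\in(-2a,2a)$.

Let $\mathcal Y$ be the set of $f\in L^2(\T^3)$ whose distance from the space of first integrals of $\tilde B_n$ tends to zero. It is a closed subspace containing the constants. For $h$ as above, the invariant torus of Lemma \ref{shell} bounds a $\tilde B_n$-invariant region that differs from $\{H>h\}$ only within $\{h<H<h+3s\}$. As $s$ is arbitrarily small, $\mathbf 1_{\{H>h\}}\in\mathcal Y$. Hence $H\in\mathcal Y$, that is, there are first integrals $H_n$ of $\tilde B_n$ with $H_n\to H$ in $L^2$.

Put $H_n'=H_n\circ X_n^{-1}$, so that $\|H_n'\|=\|H_n\|\to\|H\|$. The second component of \eqref{flux} gives $\int H_n'H'\,d\mathbf x\to\|H\|^2$. Therefore
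\[
\|H_n'-H'\|^2\to\|H'\|^2-\|H\|^2=\frac{a'^2+b'^2}2-\frac12=-\frac{c'^2}2 .
\]
It follows that $c'=0$ and $H_n'\to H'$ in $L^2$. Since $H'_n$ and $H_n$ are equimeasurable, so are $H'$ and $H$. Comparing their maxima gives $a'+b'=2a=\sqrt2$. Together with $a'^2+b'^2=1$, this yields $a'=b'=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Combine Proposition \ref{roberts} with Theorem \ref{criterion}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

Fix $\q_*=(a_*,b_*,0)\in\Sigma$ with $a_*>b_*$. In this section $\q$ ranges over a small neighborhood of $\q_*$ in $\R^3$. We write $V_\q=(V_1,V_2,V_3)$, and $\av{\cdot}$ denotes the mean over the angular variables.

For an invariant probability measure $\mu$ of $V_\q$, set
\[
\rho[\mu]=\int V_\q\,d\mu\in\R^3,\qquad\lambda[\mu]=\int|V_\q|^2\,d\mu .
\]
When $\rho_1[\mu]>0$, we call $\rho_2/\rho_1$ the \emph{slope} of $\mu$, and
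\[
T[\mu]=1/\rho_1,\qquad S[\mu]=\lambda/\rho_1
\]
its \emph{period} and \emph{action}. We treat these two together by letting $(F,f)$ stand for either $(T,1)$ or $(S,|V_\q|^2)$. Thus $F[\mu]=\int f\,d\mu/\rho_1$.

\subsection{Hamiltonian form of the field lines}
Put $\zeta=z-\pi/2$. In the region $|\zeta|<\pi/2$,
\begin{equation}\label{oneform}
V_\q\cdot d\mathbf x=P\,dy-K\,dx+d(\zeta V_3),
\end{equation}
where
\[
P=b\sin x-a\sin\zeta-c\zeta\cos y,\qquad K=-(a\cos\zeta+c\cos y+b\zeta\sin x).
\]
We have $\partial_\zeta P=-V_1$. So $(x,y,P)$ are analytic coordinates near $\{P=0\}$, where $V_1>0$, and we regard $K$ as a function of them. Since $\curl V_\q=V_\q$, the field lines are the kernel lines of $dP\wedge dy-dK\wedge dx$. That is,
\begin{equation}\label{ham}
\frac{dy}{dx}=K_P,\qquad\frac{dP}{dx}=-K_y .
\end{equation}
If $\mu$ is carried by this region, the probability measure $V_1d\mu/\rho_1$ is invariant under \eqref{ham}. By \eqref{oneform}, the slope, period and action of $\mu$ are the averages of
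\begin{equation}\label{obs}
K_P,\qquad 1/V_1,\qquad PK_P-K
\end{equation}
with respect to that measure.

Suppose now that $c=0$. Then $P=V_2$ is a first integral, the coordinates cover all $|P|<a-|b|$, and
\[
V_1=Q(x,P):=\sqrt{a^2-(P-b\sin x)^2},\qquad K_P=P/Q .
\]
We call $\{P=h,\ |\zeta|<\pi/2\}$ a \emph{forward torus}. Every invariant measure on it has period, slope and action
\[
\mathsf T(h)=\av{1/Q(\cdot,h)},\qquad\Omega(h)=h\mathsf T(h),\qquad\mathsf S(h)=\av{(PK_P-K)(\cdot,h)} .
\]
The function $\mathsf T$ is even, and $\mathsf T''>0$ because $s\mapsto(a^2-s^2)^{-1/2}$ is strictly convex. Hence $\Omega'>0$, and $\mathsf S'(h)=h\Omega'(h)$. So both $\mathsf F=\mathsf T$ and $\mathsf F=\mathsf S$ are positive, even and strictly increasing in $|h|$, with $\mathsf F''(0)>0$. Write $\hat F=\mathsf F\circ\Omega^{-1}$. Then $\hat F'(0)=0$ and $\hat F''(0)>0$.

\begin{lemma}\label{global}
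Let $\q=\q_*$, and let $|\omega|$ be sufficiently small. Put
\[
g^\omega=f-\hat F(\omega)V_1-\hat F'(\omega)(V_2-\omega V_1).
\]
Then $\int g^\omega d\mu>0$ for every ergodic measure $\mu$ that is not carried by the forward torus of slope $\omega$. On that torus the integral vanishes.
\end{lemma}

\begin{proof}
Choose $h_0>0$ such that $\hat F''>0$ on $[-\Omega(h_0),\Omega(h_0)]$. If $\mu$ is carried by a forward torus with $|h|\le h_0$, then
\[
\int g^\omega d\mu=\rho_1\big[\hat F(\Omega(h))-\hat F(\omega)-\hat F'(\omega)(\Omega(h)-\omega)\big],
\]
and the claim follows from strict convexity.

Every ergodic measure lies on a level set $\{V_2=h\}$. If $|h|<a-b$, this set consists of a forward torus and a torus on which $V_1<0$. If $h\ge a-b$, it meets the plane $\{\sin x=-1\}$ at most in the closed orbit $\{\sin x=-1,\ \cos z=1\}$. No field line on it crosses this plane, so $\rho_1=0$. The case $h\le b-a$ is symmetric.

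Thus every remaining ergodic measure has either $\rho_1\le0$, or $\rho_1=\int f\,d\mu/\mathsf F(h)$ with $|h|>h_0$. Since $|V_\q|\ge a-b$ and $a-b\le1$, we have $f\ge(a-b)^2$. In both cases,
\[
\int g^0d\mu=\int f\,d\mu-\mathsf F(0)\rho_1\ge\Big(1-\frac{\mathsf F(0)}{\mathsf F(h_0)}\Big)(a-b)^2>0 .
\]
As $g^\omega\to g^0$ uniformly when $\omega\to0$, the lemma follows.
\end{proof}

\subsection{Diophantine tori and their minimality}
From now on, $\omega>0$ is small and Diophantine, and $D=\partial_x+\omega\partial_\vartheta$. For an analytic function $\varphi$ on $\T^2$, the equation $DR=\varphi-\av\varphi$ has a unique analytic solution of zero mean. This solution is analytic in any parameters in which $\varphi$ is.

We use Kolmogorov's theorem with parameters \cite{Ko,M2} in the following form.

\begin{theorem}\label{kam}
Let $K(x,y,P;\q)$ be real analytic and $2\pi$-periodic in $x$ and $y$. Suppose that at $\q=\q_*$ it is independent of $y$, and that $\av{K_P}=\omega$ and $\av{K_{PP}}\ne0$ at $P=h$. Then there are real analytic functions $u,v$ of $(x,\vartheta,\q)$, for $(x,\vartheta)\in\T^2$ and $\q$ near $\q_*$, such that $\av u=0$, $v=h$ at $\q_*$, and
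\begin{equation}\label{torus}
\omega+Du=K_P(x,\vartheta+u,v;\q),\qquad Dv=-K_y(x,\vartheta+u,v;\q).
\end{equation}
\end{theorem}

To obtain this from the autonomous statement, first remove the $x$-dependence at $\q_*$ by a canonical shift of $y$. Then use the nondegenerate Hamiltonian $(E+K)+(E+K)^2$, where $E$ is conjugate to $x$.

We apply Theorem \ref{kam} with $h=\Omega^{-1}(\omega)$. This gives an invariant torus $\mathcal T_\omega(\q)$ of $V_\q$, parametrized by $y=\vartheta+u$, $P=v$. It carries a unique invariant probability measure, whose slope is $\omega$. We denote its period and action by $T_\omega(\q)$ and $S_\omega(\q)$. They are the means of the last two functions in \eqref{obs} over $(x,\vartheta)$, so they are analytic in $\q$. If $c=0$, then \eqref{torus} shows that $v$ is constant and $u$ depends only on $x$. In that case $F_\omega(\q)=\hat F(\omega)$.

\begin{lemma}\label{normal}
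For $\q$ near $\q_*$, $\mathcal T_\omega(\q)$ is a twist torus with $\phi=x$, in coordinates $(x,\vartheta,J)$ that are analytic in $\q$. For every analytic function $G$ of $(\mathbf x,\q)$ near this torus, there are a function $R$ and constants $G^{(j)}$, all analytic in $\q$, such that along field lines
\begin{equation}\label{cob}
G=\frac{dR}{dx}+G^{(0)}+G^{(1)}J+G^{(2)}J^2+O(J^3),
\end{equation}
uniformly in $\q$. Here $G^{(0)}$ is the mean of $G$ on the torus. If $G$ is independent of $y$ at $\q_*$, then at $\q_*$ the $G^{(j)}$ are the Taylor coefficients of $P\mapsto\av{G(\cdot,P)}$ at $P=h$.
\end{lemma}

\begin{proof}
The substitution $y=\vartheta+u$, $P=v+J/(1+u_\vartheta)$ preserves area for each $x$. By \eqref{torus}, the new Hamiltonian can be taken as $\omega J+\frac12m(x,\vartheta)J^2+O(J^3)$. Solve $D\chi=\av m-m$, and make the canonical change with generating function $\vartheta\tilde J+\frac12\chi\tilde J^2$. Dropping the tilde, the Hamiltonian becomes $\omega J+\frac12wJ^2+O(J^3)$ with $w=\av m$. At $\q_*$ we have $J=P-h$ and $w=\Omega'(h)>0$. This proves \eqref{twist}.

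In these coordinates,
\[
\frac d{dx}=D+\big(wJ+O(J^2)\big)\partial_\vartheta+O(J^3)\partial_J .
\]
Insert $R=R_0+JR_1+J^2R_2$ into \eqref{cob}. At order $J^j$ we get $DR_j=\varphi_j-G^{(j)}$, where $\varphi_j$ is determined by $G$ and the previous $R_i$. Take $G^{(j)}=\av{\varphi_j}$. In the situation of the last assertion, the $R_j$ do not depend on $\vartheta$ at $\q_*$. So there $\varphi_j$ is the coefficient of $J^j$ in $G$.
\end{proof}

\begin{proposition}\label{minimal}
Fix a sufficiently small Diophantine $\omega>0$, and let $\q$ be sufficiently close to $\q_*$. Then every invariant probability measure $\mu$ of $V_\q$ with $\rho_1>0$ and slope $\omega$ satisfies
\[
T[\mu]\ge T_\omega(\q),\qquad S[\mu]\ge S_\omega(\q).
\]
\end{proposition}

\begin{proof}
Apply \eqref{cob} to $f/V_1$ and to $V_2/V_1$. Call the resulting constants $F_\omega(\q),F^{(1)},F^{(2)}$ and $\omega,w^{(1)},w^{(2)}$. At $\q_*$ we have $w^{(1)}=\Omega'(h)>0$. Define
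\[
\beta=F^{(1)}/w^{(1)},\qquad g_\q=f-F_\omega(\q)V_1-\beta(V_2-\omega V_1).
\]
It suffices to prove that $\int g_\q\,d\mu\ge0$ for \emph{all} invariant probability measures $\mu$ of $V_\q$.

Near $\mathcal T_\omega(\q)$, there is a function $R$ such that
\[
g_\q=V_\q\cdot\nabla R+V_1\big[(F^{(2)}-\beta w^{(2)})J^2+O(J^3)\big].
\]
At $\q_*$, Lemma \ref{normal} gives $\beta=\hat F'(\omega)$, so that $g_{\q_*}=g^\omega$. It also gives
\[
F^{(2)}-\beta w^{(2)}=\tfrac12\hat F''(\omega)\,\Omega'(h)^2>0 .
\]
Hence there is a fixed neighborhood $N$ of $\mathcal T_\omega(\q_*)$ such that, for $\q$ near $\q_*$, we have $\int g_\q\,d\mu\ge0$ whenever the invariant measure $\mu$ is supported in $N$.

Suppose that the claim fails along a sequence $\q_n\to\q_*$. By ergodic decomposition, there are ergodic measures $\mu_n$ of $V_{\q_n}$ with $\int g_{\q_n}d\mu_n<0$. A subsequence converges weakly to an invariant measure $\mu$ of $V_{\q_*}$ with $\int g^\omega d\mu\le0$. By Lemma \ref{global}, $\mu$ is carried by $\mathcal T_\omega(\q_*)$.

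Now apply Lemma \ref{shell} to this torus, with $B=V_{\q_n}$ and a small fixed $s$. For large $n$, we obtain $V_{\q_n}$-invariant sets $U_n$ with $\overline{U_n}\subset N$, all containing one open neighborhood of the torus. Then $\mu_n(U_n)>0$ for large $n$, and $\mu_n(U_n)=1$ by ergodicity. Thus $\mu_n$ is supported in $N$, which is a contradiction.
\end{proof}

\subsection{Passing to the $L^2$ limit}

\begin{proposition}\label{monotone}
Fix two distinct, sufficiently small Diophantine numbers $\omega_1,\omega_2>0$. Let $\q,\q'$ be sufficiently close to $\q_*$, and suppose that $V_{\q'}$ is accessible from $V_\q$. Then
\[
T_{\omega_j}(\q')\le T_{\omega_j}(\q),\qquad S_{\omega_j}(\q')\le S_{\omega_j}(\q),\qquad j=1,2 .
\]
\end{proposition}

\begin{proof}
Take sequences as in \eqref{access}, and let $\mathbf m_n$ be the vectors given by Lemma \ref{transport}. The involution
\[
\sigma(x,y,z)=(-x,\pi-y,z+\pi)
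\]
preserves every ABC field. On invariant measures, it changes the signs of $\rho_1$ and $\rho_2$, and preserves $\rho_3$ and $\lambda$.

Let $\mathcal T$ be one of the four twist tori $\mathcal T_{\omega_j}(\q)$, $\sigma\mathcal T_{\omega_j}(\q)$, and let $\mu$ be its invariant probability measure. Choose $s_n\to0$ so slowly that two conditions hold. First, for large $n$, Lemma \ref{shell} gives $\tilde B_n$-invariant sets $U_n$ satisfying \eqref{collar} with $s=s_n$. Second,
\begin{equation}\label{slow}
|U_n|^{-1}\big(\|\tilde B_n-V_\q\|+\|B_n-V_{\q'}\|\big)\to0 .
\end{equation}
Let $\mu_n$ and $\mu_n'$ be the normalized volumes of $U_n$ and $X_n(U_n)$. Their densities are bounded by $|U_n|^{-1}$, and $B\mapsto A_B$ is bounded on $L^2$. So by \eqref{slow}, in integrals against $\mu_n'$ we may replace $B_n$ by $V_{\q'}$ and $A_{B_n}\cdot B_n$ by $|V_{\q'}|^2$, with an error tending to zero. The same holds for $\mu_n$, $\tilde B_n$ and $V_\q$.

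After passing to a subsequence, $\mu_n'$ converges weakly to a probability measure $\mu'$. We have $\int B_n\cdot\nabla\varphi\,d\mu_n'=0$ for all smooth $\varphi$, so $\mu'$ is invariant for $V_{\q'}$. Likewise, every weak limit of $\mu_n$ is invariant for $V_\q$ and carried by $\mathcal T$, so $\mu_n\to\mu$. Then \eqref{flux} and \eqref{hel} give
\begin{equation}\label{limit}
\rho[\mu']=\rho[\mu],\qquad\lambda[\mu']-\lambda[\mu]=\lim_{n\to\infty}\mathbf m_n\cdot\int\tilde B_n\,d\mu_n .
\end{equation}
We use one subsequence for all four tori.

The coordinate $z$ is single valued near $\mathcal T$. Hence the third components of $\int\tilde B_n\,d\mu_n$ and of $\rho[\mu]$ are exactly zero. The vectors $\rho[\mu]$ for $\mathcal T_{\omega_1}(\q)$ and $\mathcal T_{\omega_2}(\q)$ have different slopes, so they span the horizontal plane. By \eqref{limit}, the horizontal part of $\mathbf m_n$ therefore converges to some $\mathbf m$. For all four tori,
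\[
\lambda[\mu']=\lambda[\mu]+\mathbf m\cdot\rho[\mu].
\]

Let $\mu'_+$ and $\mu'_-$ be the limits obtained from $\mathcal T_{\omega_j}(\q)$ and from its image under $\sigma$. The measure $\frac12(\mu'_++\sigma_*\mu'_-)$ is invariant for $V_{\q'}$, and the two terms containing $\mathbf m$ cancel. So it has the same $\rho$ and $\lambda$ as $\mathcal T_{\omega_j}(\q)$. Its slope is $\omega_j$, its period is $T_{\omega_j}(\q)$, and its action is $S_{\omega_j}(\q)$. Proposition \ref{minimal}, applied at $\q'$, completes the proof.
\end{proof}

\subsection{Dependence on the amplitudes}
By Proposition \ref{minimal}, $F_\omega(\q)$ is the minimum of $F[\mu]$ over the invariant measures of slope $\omega$ with $\rho_1>0$. The translations by $\pi$ in $y$ and in $x$ change the signs of $c$ and of $b$, respectively. Hence $F_\omega$ is even in $c$, and also in $b$ if $b_*=0$. On the unit sphere it is therefore an analytic function of
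\[
\p=(p_1,p_2):=(b^2,c^2)
\]
near $\p_*=(b_*^2,0)$.

\begin{lemma}\label{grad}
There are positive constants $t_1,t_2,s_1,s_2$ such that, as $\omega\to0$ through positive Diophantine numbers,
\begin{align*}
\nabla_\p T_\omega(\p_*)&=\big(t_1+o(1),\ (t_2+o(1))\,\omega^{-2}\big),\\
\nabla_\p S_\omega(\p_*)&=-\big(s_1+o(1),\ (s_2+o(1))\,\omega^{-2}\big).
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1: the $p_1$-derivatives.} For $c=0$ we have $F_\omega=\hat F(\omega)$. This is jointly analytic in $(\omega,a,b)$ near $(0,a_*,b_*)$, and even in $b$ if $b_*=0$. So it is enough to differentiate $\mathsf T(0)$ and $\mathsf S(0)$ along $a^2+b^2=1$. First,
\[
\mathsf T(0)=\av{(1-p_1-p_1\sin^2x)^{-1/2}}
\]
has a positive derivative in $p_1$. Next, $\mathsf S(0)=\av{a\cos\zeta+b\zeta\sin x}$, where $a\sin\zeta=b\sin x$. The integrand is stationary in $\zeta$, and integration by parts gives $\av{\zeta\sin x}=\frac ba\av{\cos^2x/\cos\zeta}$. Therefore
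\[
\frac{d\mathsf S(0)}{dp_1}=\frac{\av{\zeta\sin x}}{2b}-\frac{\av{\cos\zeta}}{2a}
=-\frac{1-b^2/a^2}{2a}\Big\langle\frac{\sin^2x}{\cos\zeta}\Big\rangle<0 .
\]
The last formula extends to $b=0$ by continuity.

\emph{Step 2: expansion of the torus in $c$.} Fix $(a,b)=(a_*,b_*)$. Below, all $O(\cdot)$ terms refer to $\omega\to0$ and are uniform in the angles. At fixed $(x,y,P)$ we have $\partial_c\zeta=-\zeta\cos y/V_1$. It follows that
\begin{align*}
K&=K_0(x,P)-c\,\kappa(x,P)\cos y+c^2K_2+\cdots,&\kappa&=1-P\zeta/Q,\\
1/V_1&=1/Q-c\,Q^{-2}(1+\zeta\tan\zeta)\cos y+\cdots,
\end{align*}
where $\zeta$ is evaluated at $c=0$. Expand
\[
u=u_0(x)+cu_1+c^2u_2+\cdots,\qquad v=h+cv_1+c^2v_2+\cdots,
\]
and put $y_0=\vartheta+u_0$. Here $h=O(\omega)$, and $u_0=O(\omega)$ because $u_0'=h/Q-\omega$. At $P=h$ we thus have $\kappa=1+O(\omega)$ and $\av{K_{0,PP}}=\tau+O(\omega)$, where $\tau=\mathsf T(0)$.

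At first order in $c$, \eqref{torus} reads
\[
Dv_1=-\kappa\sin y_0,\qquad Du_1=K_{0,PP}\,v_1-\kappa_P\cos y_0 .
\]
The first equation makes $v_1$ a first harmonic in $\vartheta$ plus a constant. Averaging the second shows that the constant is zero, so $u_1$ is a first harmonic too. On functions $\varphi(x)e^{i\vartheta}$, the operator $D$ acts as $\partial_x+i\omega$, and
\[
(\partial_x+i\omega)^{-1}\varphi=\frac{\av\varphi}{i\omega}+O(\|\varphi\|_\infty).
\]
Consequently,
\begin{equation}\label{first}
v_1=\frac{\cos\vartheta}{\omega}+O(1),\qquad u_1=\frac{\tau\sin\vartheta}{\omega^2}+O(\omega^{-1}).
\end{equation}

At second order,
\[
Dv_2=-\kappa\,u_1\cos y_0-\kappa_P\,v_1\sin y_0-K_{2,y}.
\]
Let $\bar v_2(x)$ be the mean of $v_2$ over $\vartheta$. Since $\sin\vartheta\cos\vartheta$ has zero mean, \eqref{first} gives $\bar v_2'=O(\omega^{-1})$. Hence $\bar v_2=\av{v_2}+O(\omega^{-1})$.

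\emph{Step 3: the $p_2$-derivatives.} Each function in \eqref{obs} has the form
\[
G=G_0(x,P)+c\,\gamma(x,P)\cos y+c^2G_2+\cdots .
\]
Let $[G]$ be the coefficient of $c^2$ in its mean over the torus. Then
\[
[G]=\big\langle G_{0,P}\bar v_2+\tfrac12G_{0,PP}v_1^2-\gamma u_1\sin y_0+\gamma_Pv_1\cos y_0+G_2\big\rangle .
\]
By Step 2,
\begin{equation}\label{second}
[G]=\av{G_{0,P}(\cdot,h)}\av{v_2}+\frac1{\omega^2}\Big(\frac14\av{G_{0,PP}(\cdot,0)}-\frac\tau2\av{\gamma(\cdot,0)}\Big)+O(\omega^{-1}).
\end{equation}

For $G=K_P$, the mean equals $\omega$ for all $c$, so $[G]=0$. Also $\av{G_{0,P}(\cdot,h)}\to\tau>0$. Thus \eqref{second} gives $\av{v_2}=O(\omega^{-2})$.

For the other two functions, $\av{G_{0,P}(\cdot,h)}=\mathsf F'(h)=O(\omega)$, so the first term in \eqref{second} is $O(\omega^{-1})$. For $G=1/V_1$ we get $\omega^2[G]\to t_2$, where
\[
t_2=\frac14\mathsf T''(0)+\frac\tau2\Big\langle\frac{1+\zeta\tan\zeta}{Q^2}\Big\rangle\Big|_{P=0}>0 .
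\]
For $G=PK_P-K$ we have $\av{G_{0,PP}(\cdot,0)}=\tau$ and $\gamma(\cdot,0)=1$. So $\omega^2[G]\to-\tau/4=:-s_2$.

Finally, on the unit sphere $\partial_{p_2}F_\omega=[G]-(2a)^{-1}\partial_aF_\omega$ at $\p_*$. The last term stays bounded as $\omega\to0$, by Step 1.
\end{proof}

\begin{proposition}\label{isolated}
If $\q,\q'\in\Sigma$ are sufficiently close to $\q_*$ and $V_{\q'}$ is accessible from $V_\q$, then $\q'=\q$.
\end{proposition}

\begin{proof}
By Lemma \ref{grad}, there is $M>1$ such that the following holds for every small Diophantine $\omega>0$. If $\xi\in\R^2\setminus\{0\}$ satisfies
\[
\xi\cdot\nabla_\p T_\omega(\p_*)\le0,\qquad\xi\cdot\nabla_\p S_\omega(\p_*)\le0,
\]
then $\xi_1\xi_2<0$ and
\begin{equation}\label{ratio}
M^{-1}\omega^2\le|\xi_2/\xi_1|\le M\omega^2 .
\end{equation}
Indeed, the two inequalities read
\[
(t_1+o(1))\xi_1+(t_2+o(1))\omega^{-2}\xi_2\le0\le(s_1+o(1))\xi_1+(s_2+o(1))\omega^{-2}\xi_2 .
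\]

Fix small Diophantine numbers $0<M\omega_2<\omega_1$. Then \eqref{ratio} cannot hold for both of them. Denote $T_{\omega_1},S_{\omega_1},T_{\omega_2},S_{\omega_2}$, as functions of $\p$, by $L_1,\dots,L_4$. By compactness of the unit circle, there is $\eta_0>0$ such that
\[
\max_j\ \xi\cdot\nabla L_j(\p_*)\ge2\eta_0|\xi|\qquad\forall\,\xi\in\R^2 .
\]
For $\p,\p'$ in a small disk about $\p_*$, continuity of the gradients gives
\[
\max_j\big(L_j(\p')-L_j(\p)\big)\ge\eta_0|\p'-\p| .
\]
By Proposition \ref{monotone}, the left side is at most zero. Hence $\p'=\p$, and so $\q'=\q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{isolated}, the hypothesis of Theorem \ref{criterion} holds for all $\q$ in a neighborhood of $\q_*$ in $\Sigma$. The arc $\{(a,b,0)\in\Sigma\mid b\le\theta a\}$ is compact, so finitely many such neighborhoods cover it. Their union contains $\{\q\in\Sigma\mid b\le\theta a,\ c\le c_0a\}$ for some $c_0>0$.
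\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Normalize $\|V\|=1$. Every field in the closure has helicity one. By \eqref{gap}, the minimizers are elements of $\mathbb E_1$ of norm one. Each of them is a translate of some $V_{\q'}$, $\q'\in\Sigma$, that is accessible from $V$. Now apply Proposition \ref{roberts} or \ref{isolated}, together with Lemma \ref{woltjer}(i).
\end{proof}

\end{document}
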